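\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hardy's uncertainty principle for the fractional heat operator]{A sharp Hardy uncertainty principle for the fractional heat operator and the Landis--Oleinik problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

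\begin{abstract}
Let $0<s<1$ and $H=\partial_t-\Delta$. We show that if $e^{ax_1^2}u$ and $e^{ax_1^2}H^su$ are square integrable on $\R^n\times(-1/a,0)$, then $u\equiv0$ for $t<-1/(2a)$, and that the number $1/(2a)$ is optimal. No equation is assumed. It follows that the Landis--Oleinik theorem holds for $H^su=Vu$ for every $s$ and every measurable potential of at most Gaussian growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How fast can a solution of a parabolic equation decay in space? Landis and Oleinik \cite{LO} gave this problem the following form.

\medskip
\textbf{Question A:} \emph{Must a bounded solution of $|\partial_tu-\Delta u|\le C(|u|+|\nabla u|)$ in $\R^n\times[-T,0]$ be trivial when $u(x,0)=O(e^{-|x|^{2+\ve}})$ for some $\ve>0$?}
\medskip

Escauriaza, Kenig, Ponce and Vega \cite{EKPV06} proved that it must; see \cite{Ng,WZ} for variable coefficients. They later found the definitive statement for bounded potentials, which is a dynamical form of Hardy's uncertainty principle \cite{Ha}. If $\partial_tu=\Delta u+Vu$ in $\R^n\times[-T,0]$ and $e^{|x|^2/4T}u(\cdot,0)\in L^2$, then $u\equiv0$, and the rate $1/(4T)$ cannot be lowered \cite{EKPV08,EKPV16}.

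Banerjee and Ghosh \cite{BGh} took up the problem for the nonlocal equation
\begin{equation}\label{eq}
H^su=Vu,\qquad H=\partial_t-\Delta .
\end{equation}
They assume that $1/2\le s<1$ and that $V$ is bounded in $C^2$. They show that a solution in $\R^n\times[-T,0]$ is trivial if the average of $u^2$ over a time interval $[-c,0]$ is $O(e^{-|x|^{2+\ve}})$. Their proof rests on a Carleman estimate for the extension problem. This is the closest earlier work, and it leads to a second question.

\medskip
\textbf{Question B:} \emph{Is the theorem true for all $s\in(0,1)$ and for rough potentials? Is Gaussian decay enough, and what replaces Hardy's constant?}
\medskip

We show that the phenomenon does not depend on the equation at all. It is an uncertainty principle for the pair $(u,H^su)$, and we find its sharp constant.

\subsection{Statement of the main results}
Throughout, $0<s<1$, $n\ge1$, and functions are complex valued. The operator $H^s$ and its domain are recalled in Section \ref{s:pre}.

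\begin{theorem}\label{main}
Let $a,c>0$, and let $u\in\Dom(H^s)$ satisfy
\begin{equation}\label{decay}
\int_{-c}^0\int_{\R^n}e^{2ax_1^2}\big(|u|^2+|H^su|^2\big)\,dx\,dt<\infty .
\end{equation}
\begin{enumerate}
\item If $c\ge 1/a$, or if $u\equiv0$ for $t<-c$, then $u\equiv0$ for $t<-\dfrac1{2a}$.
\item If $c>1/(4a)$, then $u\equiv0$ for $t<-\dfrac1{2a-\sqrt{a/c}}$.
\end{enumerate}
\end{theorem}

Decay is required in one space direction only. Nothing of the kind holds for $s=1$, since $H$ preserves supports.

Hardy's theorem and the fundamental solution of $H^s$ both suggest that the correct number in (1) should be $1/(4a)$. In fact $1/(2a)$ cannot be improved, even among solutions of \eqref{eq}. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{sharp}
Let $a>0$ and $0<T<1/(2a)$. There are $u\in\Dom(H^s)$ and $K>0$ such that
\begin{equation}\label{alltime}
e^{a|x|^2}u,\ e^{a|x|^2}H^su\in L^2\big(\R^n\times(-\infty,0)\big),
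\end{equation}
while $u\ne0$ and $|H^su|\le K\langle x\rangle^{2s}|u|$ at every point of $\R^n\times[-T,0]$.
\end{theorem}

The first consequence of Theorem \ref{main} removes the restriction on $s$ and all regularity of $V$ from the uniqueness theorem of \cite{BGh}. For $s>1/2$ it also admits the gradient term of Question A.

\begin{corollary}\label{LOcor}
Let $u\in\Dom(H^s)$ and $c>0$. Suppose that $e^{ax_1^2}u\in L^2(\R^n\times(-c,0))$ for every $a>0$, and that
\[
|H^su|\le Ce^{Cx_1^2}|u|\quad\text{in }\R^n\times(-c,0).
\]
Then $u\equiv0$ for all $t<0$. If $s>1/2$, the right-hand side may be replaced by $Ce^{Cx_1^2}(|u|+|\nabla u|)$.
\end{corollary}

The second consequence is the Hardy theorem for \eqref{eq}. The growth $\langle x\rangle^{2s}$ allowed in it corresponds to quadratic growth when $s=1$.

\begin{corollary}\label{Hardycor}
Let $u\in\Dom(H^s)$ satisfy $|H^su|\le K\langle x\rangle^{2s}|u|$ in $\R^n\times(-T,0)$. Then $u\equiv0$ for all $t<0$ in each of the following cases.
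\begin{enumerate}
\item Condition \eqref{alltime} holds with $a>1/(2T)$.
\item $e^{a|x|^2}u\in L^2(\R^n\times(-c,0))$, where $0<c\le T$ and $2a-\sqrt{a/c}>1/T$. For $c=T$ this means $a>1/T$.
\end{enumerate}
\end{corollary}

By Theorem \ref{sharp}, the threshold $1/(2T)$ in (1) is exact. It is independent of $s$, $n$ and $K$. For $s=1$ no threshold independent of $K$ exists in this class, as the stationary solutions $e^{-a|x|^2}$ show.

\begin{remark}
Decay at a single time is not enough, even for $V=0$. Take $g\in C_0^\infty(-T-1,-T)$ with $\int g\neq0$ and $\int|t|^{s-1}g(t)\,dt=0$, and let $G$ be the heat kernel. The function
\[
u(x,t)=G(x,t+T+2)\int_{-\infty}^t(t-t')^{s-1}g(t')\,dt',
\]
cut off for $t>1$, is a nontrivial solution of $H^su=0$ in $\R^n\times(-T,0]$ with $u(\cdot,0)=0$.
\end{remark}

\begin{remark}
Some questions remain open. In Corollary \ref{Hardycor}(2) nothing is assumed about the decay of the history of $u$, and for $c=T$ we only know that the best threshold lies in $[1/(2T),1/T]$. We do not know whether $1/(2T)$ can be lowered for bounded potentials. We also prove no lower bound on unit balls of the type obtained in \cite{BGh}.
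\end{remark}

\subsection{Key ideas in the proof of Theorem \ref{main}}
We use neither the extension problem nor Carleman estimates.

\emph{Step 1:} A Borel transform in the variable $\xi_1^2$ turns $u$ and $H^su$ into two functions of $t$ and a complex variable, related by an Abel integral in $t$. Gaussian decay says that both are holomorphic outside a disc of radius $1/(8a)$ which moves with unit speed.

\emph{Step 2:} We complexify time as well. This produces a function $F$ of two complex variables whose jump across the real time axis is $\sin\pi s$ times the transform of $u$, up to a harmless factor. This is where nonlocality enters.

\emph{Step 3:} We continue $F$ analytically through a family of Levi-flat hypersurfaces with corners, made of explicit rational curves. The continuation shows that the jump vanishes at all times more than four radii in the past (Theorem \ref{core}). This is the heart of the paper. The same curves give the examples of Theorem \ref{sharp}.

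\emph{Step 4:} A M\"obius change of time converts an arbitrary past into a finite one with Gaussian decay.

The last step is a form of the Appell transformation, used for related purposes in \cite{EKPV08}. The curves in Step 3 are special solutions of a Nehari problem of rank one, in the parametrization of \cite{AAK}. The link between such problems and hulls with convex fibers goes back to \cite{AW,Sl}.

Theorem \ref{main} can be viewed as a version at infinity of the antilocality theorem of Lai, Lin and R\"uland \cite{LLR}, in which $u$ and $H^su$ vanish on a cylinder. For strong unique continuation for \eqref{eq} see \cite{BG,ABDG}. For Landis type theorems for fractional elliptic operators see \cite{RW,Ko}, and for recent work on local evolutions see \cite{AB,CGM}.

Section \ref{s:pre} fixes the notation and recalls the classical tools. Steps 2 and 3 occupy Section \ref{s:key}. The results stated above are proved in Section \ref{s:main}.

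\section{Preliminaries}\label{s:pre}

We write $x=(x_1,x')$ and $\hat u(\xi,t)=\int e^{-ix\cdot\xi}u(x,t)\,dx$. For $\Re w>0$ let $G(x,w)=(4\pi w)^{-n/2}e^{-|x|^2/4w}$, so that $\hat G(\xi,w)=e^{-w|\xi|^2}$. Complex powers are principal branches.

The operator $H^s$ is the space-time Fourier multiplier $(|\xi|^2+i\sigma)^s$, and $\Dom(H^s)$ consists of the $u\in L^2(\R^{n+1})$ with $H^su\in L^2(\R^{n+1})$. Let $f=H^su$. Since $\lambda^{-s}=\Gamma(s)^{-1}\int_0^\infty\tau^{s-1}e^{-\tau\lambda}d\tau$ for $\Re\lambda>0$, we have for almost every $\xi$
\begin{align}
e^{t|\xi|^2}\hat u(\xi,t)&=\frac1{\Gamma(s)}\int_{-\infty}^t(t-t')^{s-1}e^{t'|\xi|^2}\hat f(\xi,t')\,dt',\label{abel}\\
e^{t|\xi|^2}\hat f(\xi,t)&=\frac1{\Gamma(1-s)}\,\partial_t\int_{-\infty}^t(t-t')^{-s}e^{t'|\xi|^2}\hat u(\xi,t')\,dt'.\label{abel2}
\end{align}
In particular, the values of $H^su$ for $t<t_0$ depend only on those of $u$ for $t<t_0$.

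\begin{lemma}[Forward uniqueness]\label{forward}
Let $u\in\Dom(H^s)$ vanish for $t<t_0$, and let $|H^su|\le K\langle x\rangle^{2s}|u|$ for $t_0<t<t_1$. Then $u$ vanishes for $t<t_1$.
\end{lemma}

\begin{proof}
Take $t_0=0$. Fix $\mu>16$ with $K(\mu-16)^{-s}<1$, and put $m(x,t)=e^{-(1+\mu t)\langle x\rangle^2}$. For $0<b\le2$ we have $e^{\tau\Delta}e^{-b|x|^2}\le e^{-(b-16\tau)|x|^2}$. Hence, for $0\le t'<t\le1/\mu$,
\[
e^{(t-t')\Delta}m(\cdot,t)\le m(\cdot,t')\,e^{-(\mu-16)(t-t')\langle x\rangle^2}.
\]
By \eqref{abel}, $u(t)=\Gamma(s)^{-1}\int_0^t(t-t')^{s-1}e^{(t-t')\Delta}f(t')\,dt'$. Integrating $|u|m$ over $\R^n\times(0,\min(t_1,1/\mu))$ gives
\[
\iint|u|m\le(\mu-16)^{-s}\iint\langle x\rangle^{-2s}|f|m\le K(\mu-16)^{-s}\iint|u|m .
\]
So $u=0$ on this strip, and we repeat the argument.
\end{proof}

We need three classical facts. The first is obtained by rotating the ray of integration; see \cite[Chapter 5]{Bo}.

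\begin{lemma}[Borel transform]\label{borel}
Let $\Psi$ be entire, with $|\Psi(\lambda)|\le C(1+|\lambda|)^Ne^{b\Re\lambda+R|\lambda|}$ for some $b\in\R$ and $R>0$. Then $\int_0^\infty e^{-w\lambda}\Psi(\lambda)\,d\lambda$ extends holomorphically from $\Re w>b+R$ to the region $|w-b|>R$ of the Riemann sphere $\Ch$. If $\Psi$ and $b$ depend continuously on a parameter, with $C,N,R$ fixed, then so does the extension.
\end{lemma}

The second is the two-constants theorem \cite[Section 4.3]{Ra}. If a holomorphic function is bounded by $M$, and by $m\le M$ on a boundary arc with harmonic measure $\varpi(z)$, then it is bounded by $m^{\varpi(z)}M^{1-\varpi(z)}$ at $z$.

The third is the solvability of the first Cousin problem on a bidisc \cite[Section 5.5]{Ho}. If distributions $h_j$ are given on the sets of an open cover and all differences $h_j-h_k$ are holomorphic, then there is a global $h$ with every $h-h_j$ holomorphic.

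We shall work in $Y=\Ch\times\C$. Its points are written $X=(z,q)$, and we always put
\[
p=q-z .
\]
Real values of $z$ are denoted by $\tau$. Positive numbers act on $Y$ by $\lambda X=(\lambda z,\lambda q)$. An \emph{analytic disc} is the image of $\{|\zeta|\le1\}\times\{0\}$ under a biholomorphism from a neighborhood of this set in $\C^2$ onto an open subset of $Y$. All our discs will be graphs in one of the coordinate systems $(z,q)$, $(1/z,q)$, $(1/p,q)$.

\section{The key lemmas}\label{s:key}

\subsection{A family of rational curves}
Let $\kappa=\gamma+ik=re^{i\chi}$, with $\gamma>0$, $r>0$ and $|\chi|<\pi/2$. Consider the curve
\begin{equation}\label{curve}
z=\gamma\Big(2-\zeta-\frac1\zeta\Big),\qquad q=\gamma(2-\zeta)+\frac{k^2}{\gamma\zeta+\kappa}.
\end{equation}
We call its part $|\zeta|<1$ the \emph{leaf} $\Lambda_\kappa$, and its part $|\zeta|=1$ the boundary of the leaf. The map $\zeta\mapsto z$ is conformal from the unit disc onto $\Ch\setminus[0,4\gamma]$, and $\Im z$ has the sign of $\Im\zeta$ there. So the leaf is a graph $q=Q(z,\kappa)$ over this slit domain. Also $\lambda\Lambda_\kappa=\Lambda_{\lambda\kappa}$.

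Put
\[
\nu=\gamma(1+\zeta),\qquad Z=z-4\gamma,\qquad B=\frac{\bar\kappa\zeta+\gamma}{\gamma\zeta+\kappa}.
\]
If $k\ne0$ then $B$ is an automorphism of the unit disc, and if $k=0$ then $B\equiv1$. Using $\gamma\zeta+\kappa=\nu+ik$ and $(\gamma\zeta+\kappa)(\bar\kappa-\gamma B)=k^2$, one checks that
\begin{gather}
Z=\frac{\nu^2}{\gamma-\nu},\qquad q=3\gamma-\nu+\frac{k^2}{\nu+ik}=2\gamma+\bar\kappa-\gamma(\zeta+B),\label{id1}\\
p=\frac{\kappa B}{\zeta}=-\kappa\Big(1+\frac Z{\nu+ik}\Big),\qquad \frac{r^2}p+q=4\gamma-\gamma\Big(B+\frac1B\Big).\label{id2}
\end{gather}
We record three consequences.
\begin{enumerate}
\item[(P1)] For $|\zeta|\le1$ we have $|q-3\gamma+ik|\le2\gamma$. In particular $\gamma\le\Re q\le5\gamma$.
\item[(P2)] For $|\zeta|=1$ we have $z=\tau=4\gamma-2\Re\nu\in[0,4\gamma]$ and $|p|=r$. Moreover
\[
\Re q-\tfrac34\tau=\Re\nu\,\Big(\frac12+\frac{k^2}{|\nu+ik|^2}\Big)\ge0,
\]
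with equality only for $\nu=0$.
\item[(P3)] If $|\zeta|<1$ and $z=\tau\in[0,\infty)$, then $\tau>4\gamma$ and $0<\nu<\gamma$. Hence $|p|>r$ and $\Re q\le3\gamma<\frac34\tau$.
\end{enumerate}

\begin{lemma}\label{foliation}
There is a continuous function $\Upsilon:Y\to[0,\infty)$ such that $\Upsilon(\lambda X)=\lambda\Upsilon(X)$ and
\begin{enumerate}
\item $\Upsilon=|q|$ where $\Re q\le0$;
\item $\Upsilon=\max(|p|,\tau/4)$ where $z=\tau\in[0,\infty)$ and $\Re q\ge\frac34\tau$;
\item every other point lies on exactly one leaf $\Lambda_\kappa$, and there $\Upsilon=|\kappa|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $\nu^2=(\gamma-\nu)(z-4\gamma)$ at fixed $z$ gives $\partial_\gamma\nu=3-2\gamma/\nu$. Hence
\[
\partial_\gamma Q=\frac{2\gamma\nu+4i\gamma k-3k^2}{(\nu+ik)^2},\qquad \partial_kQ=\frac{k(2\nu+ik)}{(\nu+ik)^2}.
\]
In polar coordinates this reads
\[
\partial_\chi Q=\frac{\kappa}{(\nu+ik)^2}\,(-3ik^2),\qquad r\partial_rQ=\frac{\kappa}{(\nu+ik)^2}\,(2\bar\kappa\nu+k^2+4i\gamma k).
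\]
The real part of the last bracket is at least $(r-\gamma)^2+2\gamma r(1-|\zeta|)$, and it equals $2\gamma\Re\nu$ when $k=0$. So it is positive for $|\zeta|\le1$, unless $k=\nu=0$. It follows that
\begin{equation}\label{jac}
Q\text{ is a $C^1$ function of }(z,r,\chi^3),\text{ with nonzero Jacobian in }(r,\chi^3).
\end{equation}
The same is true for the two analytic continuations of $Q$ across the open slit $(0,4\gamma)$.

Fix $z\in\Ch\setminus[0,\infty)$. By \eqref{jac} and (P1), $\kappa\mapsto Q(z,\kappa)$ is a proper local homeomorphism from $\{\Re\kappa>0\}$ to $\{\Re q>0\}$. Hence it is bijective. We define $\Upsilon$ for such $z$ by (1) and (3).

It remains to extend $\Upsilon$ by continuity. Let $X_j\in\Lambda_{\kappa_j}$, with $z_j\notin[0,\infty)$, converge to $X=(z,q)$. By (P1) we can pass to a subsequence along which $\kappa_j\to\kappa$ and $\zeta_j\to\zeta$. We show that $|\kappa|$ is determined by $X$. If $\Re q=0$, then $\gamma=0$ and $q=-ik$ by (P1), so $|\kappa|=|q|$. Otherwise $\gamma>0$, and there are three cases.
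\begin{enumerate}
\item[(a)] $|\zeta|<1$. Then $X\in\Lambda_\kappa$. No other leaf contains $X$, since by \eqref{jac} two such leaves would give two leaves through nearby points with $z\notin\R$.
\item[(b)] $|\zeta|=1$ and $(k,\nu)\ne(0,0)$. Then $X$ lies on the boundary of $\Lambda_\kappa$. By (P2), $|\kappa|=|p|\ge\tau/4$ and $\Re q\ge\frac34\tau$.
\item[(c)] $k=\nu=0$. Then $z=\tau=4|\kappa|$. From $|p_j|\le|\kappa_j|/|\zeta_j|$ we get $|p|\le\tau/4$, and so $\Re q\ge\frac34\tau$.
\end{enumerate}
By (P3), the cases (b) and (c) occur exactly at the points described in (2), and they give the value stated there. This proves the lemma.
\end{proof}

The level sets of $\Upsilon$ have corners along the boundaries of the leaves. The next lemma says that these corners are convex wherever $\Re p<0$.

\begin{lemma}\label{corner}
Let $X_0=(\tau,q_0)$ satisfy $0<\tau<4r$, $|q_0-\tau|=r$ and $\frac34\tau\le\Re q_0<\tau$. Then there are arbitrarily small analytic discs through $X_0$ on whose boundary $\Upsilon>r$.
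\end{lemma}

\begin{proof}
By homogeneity let $r=1$. Write $p_0=q_0-\tau=-\alpha+i\beta$, so that $0<\alpha\le\tau/4<1$ and $\beta\neq0$. Any sequence tending to $X_0$ from $\Im z\ne0$ falls under case (b) of the previous proof.

\emph{Case 1: $\alpha<\tau/4$.} Approach $X_0$ from $\pm\Im z>0$. We obtain a leaf with $|\kappa|=1$ whose boundary passes through $X_0$ at a point $\zeta=e^{i\vartheta}$ with $\pm\sin\vartheta>0$. In particular $\alpha<\tau/4<\gamma$. Let $\theta_\pm$ be the derivative of $\arg p$ with respect to $z$ along this boundary curve at $X_0$.

By \eqref{jac} and the uniqueness of leaves, $\Upsilon$ agrees near $X_0$, on the side $\pm\Im z\ge0$, with a $C^1$ function. This function equals $|p|$ for $\Im z=0$. It is constant on the leaf, along which $d\log p/dz=i\theta_\pm$ at $X_0$. Therefore
\begin{equation}\label{kink}
\log\Upsilon=\log|p|+\theta_\pm\Im z+o(|\Im z|)\qquad\text{as }X\to X_0,\quad\pm\Im z\ge0 .
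\end{equation}

We claim that $\theta_-<1/\beta<\theta_+$. Note that $dz/d\vartheta=2\gamma\sin\vartheta$. If $k=0$, then $p=1/\zeta$ and $\beta=-\sin\vartheta$, so $\theta_\pm-1/\beta=1/(2\sin\vartheta)$, as claimed. If $k\ne0$, then
\[
\frac{d\arg p}{d\vartheta}=|B'|-1=\frac{|1-\gamma p_0\zeta|^2}{1-\gamma^2}-1=\frac{2\gamma(\gamma+\alpha\cos\vartheta+\beta\sin\vartheta)}{1-\gamma^2}.
\]
Since $\alpha^2+\beta^2=1$, this gives
\[
\theta_\pm-\frac1\beta=\frac1{1-\gamma^2}\Big(\frac{\gamma+\alpha\cos\vartheta}{\sin\vartheta}+\frac{\gamma^2-\alpha^2}{\beta}\Big).
\]
By the Cauchy--Schwarz inequality, and because $\beta^2>\gamma^2-\alpha^2>0$,
\[
\frac{\gamma+\alpha\cos\vartheta}{|\sin\vartheta|}\ge\sqrt{\gamma^2-\alpha^2}>\frac{\gamma^2-\alpha^2}{|\beta|}.
\]
So $\theta_\pm-1/\beta$ has the sign of $\sin\vartheta$, which proves the claim.

Let $\delta=\min|\theta_\pm-1/\beta|$, and consider the disc
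\[
p=p_0\exp\Big(\frac{i(z-\tau)}\beta+\frac{\delta(z-\tau)^2}{2\ve}\Big),\qquad|z-\tau|\le\ve .
\]
On its boundary, \eqref{kink} gives
\[
\log\Upsilon\ge\delta|\Im z|+\frac\delta{2\ve}\big(\ve^2-2(\Im z)^2\big)-o(\ve)\ge\frac{\delta\ve}2-o(\ve).
\]
This is positive for small $\ve$.

\emph{Case 2: $\alpha=\tau/4$.} Put $\kappa_0=-p_0=\gamma_0+ik_0$, so that $4\gamma_0=\tau$ and $k_0\ne0$. By (P2), the parameters of points $X\to X_0$ with $\Im z\neq0$ satisfy $\nu\to0$ and $\kappa\to\kappa_0$. Since $\nu=\sqrt{\gamma Z}+O(|Z|)$, formula \eqref{id2} gives
\begin{equation}\label{cusp}
\log(-p)=\log\kappa+\frac Z{ik}+\frac{\sqrt\gamma}{k^2}Z^{3/2}+O(|Z|^2).
\end{equation}
The function $\Re\eta^{3/2}$ is continuous on the circle $|\eta|=1$, and its mean value is $-2/(3\pi)<0$. By Weierstrass approximation there is a polynomial $\psi$ with $\psi(0)=0$ and
\[
\Re\psi(\eta)>\frac{\sqrt{\gamma_0}}{k_0^2}\Re\eta^{3/2}\qquad\text{for }|\eta|=1 .
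\]
Consider the disc
\begin{equation}\label{disc2}
z=\tau+\ve\eta,\qquad\log(-p)=\log\kappa_0+\frac{\ve\eta}{ik_0}+\ve^{3/2}\psi(\eta),\qquad|\eta|\le1 .
\end{equation}
Take a non-real $\eta$ with $|\eta|=1$, and let $\Lambda_\kappa$ be the leaf through the corresponding point. Then $Z=\ve\eta-4(\gamma-\gamma_0)$. Comparing \eqref{cusp} with \eqref{disc2}, we get
\[
\frac{\kappa-\kappa_0}{\kappa_0}+\frac{4i(\gamma-\gamma_0)}{k_0}=O(\ve^{3/2})+o(|\kappa-\kappa_0|).
\]
If $(\kappa-\kappa_0)/\kappa_0=b_1+ib_2$, the left side equals $b_1+i(4\gamma_0b_1/k_0-3b_2)$. This is an invertible linear function of $(b_1,b_2)$, so $\kappa-\kappa_0=O(\ve^{3/2})$.

Now compare the real parts of \eqref{cusp} and \eqref{disc2}, noting that $\Im Z=\ve\Im\eta$. We obtain
\[
\log\Upsilon=\log|\kappa|=\ve^{3/2}\Big(\Re\psi(\eta)-\frac{\sqrt{\gamma_0}}{k_0^2}\Re\eta^{3/2}\Big)+O(\ve^2),
\]
uniformly in $\eta$. By continuity this also holds for $\eta=\pm1$. It is positive for small $\ve$.
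\end{proof}

For $\kappa=r$ real, the curve \eqref{curve} is the conic $q=r(2-\zeta)$, $p=r/\zeta$. We need to know on which side of the level set it continues near $\zeta=-1$.

\begin{lemma}\label{conic}
On the conic $q=r(2-\zeta)$, $p=r/\zeta$, we have $\Upsilon>r$ whenever $|\zeta|>1$ and $|\zeta+1|<1$.
\end{lemma}

\begin{proof}
If $\zeta$ is real, put $y=-\zeta>1$. Then $z>4r$ and $\Re q-\frac34z=r(y+3)(y-1)/(4y)>0$. So $\Upsilon\ge z/4>r$.

The region is connected, so it suffices to rule out $\Upsilon=r$ for non-real $\zeta$. In that case $z$ is not real, and the point lies on a leaf $\Lambda_\kappa$ with $|\kappa|=r$. We have $k\ne0$, because $\zeta$ is determined by $q$ on the conic. Since $\Re q>2r$, (P1) gives $\gamma>r/3$.

On the conic, $r^2/p+q=2r$. So by \eqref{id2} the value of $B$ on the leaf satisfies $B+1/B=4-2r/\gamma\in[-2,2]$. This forces $|B|=1$, whereas $|B|<1$ on the leaf.
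\end{proof}

\subsection{Analytic continuation}
The following statement is the complex analytic form of Theorem \ref{main}.

\begin{theorem}\label{core}
Let $L,R>0$. Let $\cV$ and $\cG$ be continuous on $\{(\tau,q)\in[0,L]\times\Ch:|q-\tau|>R\}$ and holomorphic in $q$. Suppose that for all $\tau$ and all large $q$,
\begin{equation}\label{rel}
\cV(\tau,q)=\frac1{\Gamma(s)}\int_\tau^L(\tau'-\tau)^{s-1}\cG(\tau',q)\,d\tau' .
\end{equation}
Then $\cV(\tau,\cdot)$ is constant for every $\tau\in(4R,L]$.
\end{theorem}

We prepare the proof with two lemmas. By scaling let $R=1$. After subtracting their values at $q=\infty$, we may assume that $\cV$ and $\cG$ vanish there. Set
\[
\Sigma=\{(\tau,q):0\le\tau\le L,\ |p|\le1\},\qquad S_\tau=\{q:\operatorname{dist}(q,[0,\tau])\le1\}.
\]
Then \eqref{rel} holds for all $q\notin S_L$. For such $q$ and $z\in\Ch\setminus[0,L]$, define
\[
F(z,q)=\int_0^L\Big(1-\frac{\tau'}z\Big)^{s-1}\cG(\tau',q)\,d\tau' .
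\]
This function is holomorphic, and it is bounded when $q$ stays away from $S_L$. By \eqref{rel}, its boundary values on the slit are
\begin{equation}\label{bv}
F(\tau\pm i0,q)=\tau^{1-s}\Big(\int_0^\tau(\tau-\tau')^{s-1}\cG(\tau',q)\,d\tau'-e^{\pm i\pi s}\Gamma(s)\cV(\tau,q)\Big).
\end{equation}
So its jump is $J(\tau,q)=-2i\sin(\pi s)\Gamma(s)\tau^{1-s}\cV(\tau,q)$. In the sense of distributions,
\begin{equation}\label{dbar}
\partial_{\bar z}F=\tfrac i2J(\Re z,q)\mathbf 1_{[0,L]}(\Re z)\,\delta_0(\Im z),\qquad\partial_{\bar q}F=0 .
\end{equation}

The system \eqref{dbar} makes sense on all of $Y\setminus\Sigma$. Near each point it has a solution, given by the Cauchy integral of $J$ over a short interval. Two solutions differ by a holomorphic function. Thus solutions can be continued along paths, uniquely, just as holomorphic functions can.

The set
\[
Y_0=\{X\in Y\setminus\Sigma:q\ne0\}
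\]
is invariant under multiplication by $\lambda\ge1$, and every ray $\lambda X$ in it eventually enters $\{q\notin S_L\}$. Let $\Omega$ be the set of $X\in Y_0$ such that $F$ can be continued, as a solution of \eqref{dbar}, along the ray $\lambda X$ from $\lambda=\infty$ down to $\lambda=1$. As for a Mittag-Leffler star, $\Omega$ is open, $\lambda\Omega\subset\Omega$ for $\lambda\ge1$, and the continuation is single valued on $\Omega$. We still call it $F$. Clearly $\Omega\supset\{q\notin S_L\}$.

\begin{lemma}\label{past}
If $\tau\ge0$ and $q\notin S_\tau$, then $(\tau,q)\in\Omega$.
\end{lemma}

\begin{proof}
We may assume $\tau<L$. Since $S_\tau$ is convex, there are $\delta>0$ and a closed disc, with center $q_1$ and radius $\rho$, which contains $S_{\tau+\delta}$ in its interior but does not contain $q$. For large $q'$ expand
\[
F(z,q')=\sum_{j\ge0}a_j(z)(q'-q_1)^{-j-1}.
\]
Each $a_j$ is holomorphic off $[0,L]$, and $|a_j|\le CM^j$ for some $M$.

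For boundary points in $[0,\tau+\delta]$, the right side of \eqref{bv} is holomorphic and bounded outside the disc. Hence $|a_j|\le C\rho^j$ on both sides of this part of the slit. Its harmonic measure tends to $1$ as $z\to\tau$. Fix $\rho<\rho_1<|q-q_1|$. By the two-constants theorem, $|a_j(z)|\le C\rho_1^j$ for $z$ near $\tau$. So the series converges for such $z$ and $|q'-q_1|>\rho_1$. It solves \eqref{dbar} there, since it does so coefficient by coefficient.

The same argument applies at each point $(\lambda\tau,\lambda q)$ with $\lambda\ge1$. The resulting local solutions agree on overlaps, because each is the continuation of $F$ in $q'$ to the exterior of a disc containing $S_0$. So they continue $F$ along the ray.
\end{proof}

The next lemma is the continuity principle of Hartogs in our setting.

\begin{lemma}\label{kont}
If $\Delta\subset Y_0$ is an analytic disc and $\partial\Delta\subset\Omega$, then $\Delta\subset\Omega$.
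\end{lemma}

\begin{proof}
We have $\lambda\Delta\subset\Omega$ for large $\lambda$. Let $\lambda_0$ be the infimum of the $\lambda\ge1$ with this property. Choose a neighborhood $N\subset Y_0$ of $\lambda_0\Delta$ which is biholomorphic to a bidisc, and use its coordinates. By the solvability of the Cousin problem, \eqref{dbar} has a solution $h$ on $N$. Then $F-h$ is holomorphic on $N\cap\Omega$.

The set $\lambda_0\partial\Delta$ is compact in $\Omega$. So the Cauchy estimates
\[
|\partial^\alpha(F-h)|\le C\alpha!\,\delta^{-|\alpha|}
\]
hold on $\lambda\partial\Delta$, with $C$ and $\delta$ independent of $\lambda$ near $\lambda_0$. If $\lambda>\lambda_0$, they hold on $\lambda\Delta$ by the maximum principle. For $\lambda$ close to $\lambda_0$ and $X\in\Delta$, the Taylor series of $F-h$ at $\lambda X$ therefore converges near the whole segment from $\lambda X$ to $\lambda_0X$. Hence $\lambda_0\Delta\subset\Omega$. Since $\Omega$ is open, $\lambda_0=1$.
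\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Suppose the theorem is false. If $\cV$ vanishes for $\tau\in[L_1,L]$, then so does $\cG$, because the Abel operator is injective. After decreasing $L$ we may therefore assume that
\begin{equation}\label{minimal}
L>4,\qquad\cV(\tau,\cdot)\not\equiv0\ \text{ for some $\tau$ arbitrarily close to }L .
\end{equation}
The set $Y\setminus\Omega$ is compact and contains the point $(L,L)$ of $\Sigma$. Hence
\[
r=\max_{Y\setminus\Omega}\Upsilon\ge L/4>1 ,
\]
and $\{\Upsilon>r\}\subset\Omega$. We show that $\{\Upsilon=r\}\subset\Omega$ too, which contradicts the definition of $r$. By Lemma \ref{foliation}, this level set consists of the four kinds of points treated below.

\emph{Step 1: $\Re q\le0$ and $|q|=r$.} Here $q\notin S_L$, so the point is in $\Omega$.

\emph{Step 2: $z=\tau\in[0,4r)$, $|p|=r$ and $\Re q\ge\frac34\tau$.} If $\Re q\ge\tau$, then $q\notin S_\tau$, and Lemma \ref{past} applies. If $\Re q<\tau$, we apply Lemma \ref{kont} to a disc from Lemma \ref{corner}.

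\emph{Step 3: the leaves $\Lambda_\kappa$ with $|\kappa|=r$.} By (P1)--(P3), these leaves and their boundaries lie in $Y_0$. If $k\ne0$, then $4\gamma<4r$, so the boundary of the leaf is in $\Omega$ by Step 2. Lemma \ref{kont}, applied to the discs $|\zeta|\le1-\ve$, shows that $\Lambda_\kappa\subset\Omega$.

If $k=0$, we use instead the disc $|\zeta|\le1+\ve$ on the conic. For small $\ve$ it lies in $Y_0$. The part of its boundary with $|\zeta+1|<1$ is in $\Omega$ by Lemma \ref{conic}. The rest is close to a compact arc of the unit circle covered by Step 2, so it is in $\Omega$ as well. By Lemma \ref{kont} the whole disc is in $\Omega$. In particular, so is its point $\zeta=-1$, which is $X_*=(4r,3r)$.

\emph{Step 4: $z=4r$ and $|p|\le r$.} These points lie in $\{4r\}\times D$, where $D=\{|q-5r|\le2r\}$. The circle $\{4r\}\times\partial D$ consists of $X_*$ and of points with $\Re q>3r$ and $|p|>r$, at which $\Upsilon>r$. So there is $0<\delta<r-1$ with $\{|z-4r|<\delta\}\times\partial D\subset\Omega$. Define
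\[
m_j(z)=\oint_{\partial D}F(z,q)\,q^j\,dq,\qquad j\ge0 .
\]
These functions are holomorphic on $\{|z-4r|<\delta\}\setminus[0,L]$, which is connected because $L\le4r$.

For real $z$ slightly larger than $4r$, the whole disc $\{z\}\times D$ lies in $\Omega$. Indeed, its points with $\Re q\ge\frac34z$ have $\Upsilon\ge z/4>r$, and its other points are close to $X_*$. By Cauchy's theorem $m_j(z)=0$ for these $z$, and so $m_j\equiv0$.

Since $\sin\pi s\ne0$, it now follows from \eqref{dbar} that
\[
\oint_{\partial D}\cV(\tau,q)\,q^j\,dq=0\qquad\text{for all }j\ge0\text{ and }4r-\delta<\tau\le L .
\]
For these $\tau$ the disc $|q-\tau|\le1$ lies inside $D$. So all Laurent coefficients of $\cV(\tau,\cdot)$ at infinity vanish. In view of \eqref{minimal}, this means that $L<4r$. But then $\{4r\}\times D\subset Y_0$, and Lemma \ref{kont} shows that this disc lies in $\Omega$.
\end{proof}

\section{Proof of the main results}\label{s:main}

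\subsection{The uncertainty principle}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f=H^su$. Convolution in $t$ with a mollifier supported in $(0,\ve)$ commutes with $H^s$. It replaces $c$ by $c-\ve$ in \eqref{decay}, and it leaves $c$ unchanged if $u\equiv0$ for $t<-c$. Since we can let $\ve\to0$ at the end, we may assume that $u$ and $f$ are bounded and continuous from $\R$ to $L^2(\R^n)$. We may also assume that $e^{ax_1^2}u$ and $e^{ax_1^2}f$ are continuous from $[-c,0]$ to $L^2(\R^n)$.

\emph{Step 1: the Borel transform.} Fix $m\in\{3,4\}$ and $\psi\in C_0^\infty(\R^{n-1})$. For $t\le0$ and $\Re w>t$, put
\[
U(\xi_1,t)=\int_{\R^{n-1}}\hat u(\xi_1,\xi',t)e^{t|\xi'|^2}\psi(\xi')\,d\xi',\qquad
\cV(t,w)=\int_\R|\xi_1|\,\xi_1^m\,e^{(t-w)\xi_1^2}\,U(\xi_1,t)\,d\xi_1 .
\]
When $n=1$ we take $U=\hat u$. Define $\cG$ from $f$ in the same way. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
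|\cV(t,w)|+|\cG(t,w)|\le C(\Re w-t)^{-(2m+3)/4},
\end{equation}
and the exponent $(2m+3)/4$ exceeds $2$. So \eqref{abel} and Fubini's theorem give
\begin{equation}\label{rel2}
\cV(t,w)=\frac1{\Gamma(s)}\int_{-\infty}^t(t-t')^{s-1}\cG(t',w)\,dt',\qquad t\le0,\quad\Re w>0 .
\end{equation}

Now let $-c\le t\le0$. Then $U(\cdot,t)$ is entire, and $|U(\xi_1,t)|\le Ce^{(\Im\xi_1)^2/4a}$. Define an entire function $\Psi$ by
\[
\Psi(\xi_1^2)=\tfrac12\big(\xi_1^mU(\xi_1,t)+(-\xi_1)^mU(-\xi_1,t)\big).
\]
Then $\cV(t,w)=\int_0^\infty e^{(t-w)\lambda}\Psi(\lambda)\,d\lambda$. For $\lambda=\xi_1^2$ we have $2(\Im\xi_1)^2=|\lambda|-\Re\lambda$. Hence
\[
|e^{t\lambda}\Psi(\lambda)|\le C(1+|\lambda|)^2e^{(t-R)\Re\lambda+R|\lambda|},\qquad R=\frac1{8a}.
\]
The same holds with $f$ in place of $u$. By Lemma \ref{borel}, $\cV$ and $\cG$ extend, continuously in $(t,w)$ and holomorphically in $w\in\Ch$, to the region
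\begin{equation}\label{region}
-c\le t\le0,\qquad|w-t+R|>R,\quad\text{that is,}\quad\Re\frac1{t-w}<4a .
\end{equation}

Suppose that for some $t\le0$ the function $\cV(t,\cdot)$ is constant, for both values of $m$ and all $\psi$. By \eqref{tail} the constant is zero. Since the Laplace transform is injective, the even and odd parts of $U(\cdot,t)$ vanish. Hence $u(\cdot,t)=0$.

\emph{Step 2: the case $u\equiv0$ for $t<-c$.} Here $\cG=0$ for $t<-c$. Apply Theorem \ref{core} with $\tau=-t$, $q=-w-R$ and $L=c$. It shows that $u(\cdot,t)=0$ for $-t>4R=1/(2a)$.

\emph{Step 3: proof of (2).} Let $d=\sqrt{c/(4a)}$, so that $d<c$. Put
\[
\tilde t=\frac1{d-t}\in\Big(0,\frac1d\Big],\qquad\tilde w=\frac1{d-w},\qquad\tilde\cV=\tilde t^{\,s-1}\cV,\qquad\tilde\cG=\tilde t^{\,-s-1}\cG .
\]
Then \eqref{rel2} becomes
\[
\tilde\cV(\tilde t,\tilde w)=\frac1{\Gamma(s)}\int_0^{\tilde t}(\tilde t-\tilde t')^{s-1}\tilde\cG(\tilde t',\tilde w)\,d\tilde t' .
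\]
This holds for all large $\tilde w$, since these correspond to $w$ near $d>0$. Next,
\[
\frac1{\tilde t-\tilde w}=\frac{(d-t)^2}{t-w}+d-t ,
\]
and therefore
\begin{equation}\label{region2}
\Re\frac1{\tilde t-\tilde w}<d+c\quad\Longleftrightarrow\quad\Re\frac1{t-w}<\frac{c+t}{(d-t)^2}.
\end{equation}
For $-c\le t\le0$ the last fraction is at most $c/d^2=4a$, so such points lie in \eqref{region}. For $t\le-c$ it is at most $0$, so such points satisfy $\Re w>t$. Thus $\tilde\cV$ and $\tilde\cG$ are continuous on the region \eqref{region2} and holomorphic in $\tilde w$.

They also extend continuously by zero to $\tilde t=0$. Indeed, near such points of the region $w$ stays bounded, so \eqref{tail} gives $|\cV|+|\cG|\le C\tilde t^{\,2}$.

We can now apply Theorem \ref{core} with
\[
\tilde R=\frac1{2(d+c)},\qquad L=\frac1d,\qquad\tau=\frac1d-\tilde t,\qquad q=\frac1d-\tilde w-\tilde R ,
\]
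because \eqref{region2} is the condition $|q-\tau|>\tilde R$. We conclude that $u(\cdot,t)=0$ whenever $1/d-\tilde t>2/(d+c)$. This is equivalent to
\[
-t>\frac{2d^2}{c-d}=\frac1{2a-\sqrt{a/c}} .
\]

\emph{Step 4: the case $c\ge1/a$.} Here $2a-\sqrt{a/c}\ge a\ge1/c$. By Step 3, $u\equiv0$ for $t<-c$, and Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LOcor}]
The hypotheses give \eqref{decay} for every $a$. Apply Theorem \ref{main}(1) and let $a\to\infty$.

For the last assertion, let $s>1/2$. It suffices to show that $e^{ax_1^2}\nabla u\in L^2(\R^n\times(-c,0))$ for every $a$. By the definition of $\Dom(H^s)$, we have $u\in L^2(\R;W^{2s,2}(\R^n))$. Let $\varphi_j(x)=\varphi(x_1-j)$, $j\in\mathbb Z$, be a smooth partition of unity with $\varphi$ compactly supported. Interpolation between $L^2$ and $W^{2s,2}$ gives
\[
\|\nabla(\varphi_ju)\|_{L^2(\R^n\times(-c,0))}\le C\|\varphi_ju\|_{L^2(\R^n\times(-c,0))}^{1-1/(2s)} .
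\]
The right side is $O(e^{-aj^2})$ for every $a$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Hardycor}]
In case (1) we apply Theorem \ref{main}(1) with a large $c$. In case (2) we have $4ac>1$, and \eqref{decay} holds with any smaller constant in place of $a$, so we apply Theorem \ref{main}(2). In both cases $u\equiv0$ for $t<t_0$, with some $t_0>-T$. Lemma \ref{forward} gives the conclusion.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\ell$ with $T<\ell<1/(2a)$, and let $\gamma=\ell/4$. As in \eqref{curve}, parametrize $\Ch\setminus[0,\ell]$ by $z=\gamma(2-\zeta-1/\zeta)$ with $|\zeta|<1$. For $t=2\gamma(1-\cos\vartheta)$ with $0<\vartheta<\pi$, the points $t\pm i0$ correspond to $\zeta_\pm=e^{\pm i\vartheta}$. Let $N$ be a large integer, and put
\[
\phi(\zeta)=\gamma(1-\zeta),\qquad A(\zeta)=(1-\zeta)^{N+i},\qquad W(\zeta;x,t)=A(\zeta)\,G\big(x,t-\phi(\zeta)\big).
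\]
Define $u=0$ for $t\le0$, and
\[
u(x,t)=t^{s-1}\big(e^{-i\pi s}W(\zeta_+;x,t)-e^{i\pi s}W(\zeta_-;x,t)\big),\qquad0<t<\ell .
\]

\emph{Step 1: the size of $u$.} On the chord $\zeta=\cos\vartheta+iy$, $|y|\le\sin\vartheta$, put $h=\sin^2\vartheta-y^2$. There $t-\phi=t/2+i\gamma y$ and $|1-\zeta|^2\le t/\gamma$. Moreover
\begin{equation}\label{rate}
\Re\frac1{4(t-\phi)}=\frac1\ell\cdot\frac{1-\cos\vartheta}{2(1-\cos\vartheta)-h}\ge\frac1{2\ell}+\frac h{8\ell},
\end{equation}
with equality at $\zeta_\pm$. Thus for large $N$ we have $|u|\le Ce^{-|x|^2/2\ell}$.

The moduli of the two terms in $u$ have the ratio $e^{\pi-\vartheta}\ne1$. Hence also
\begin{equation}\label{lower}
|u(x,t)|\ge c_0e^{-|x|^2/2\ell},
\end{equation}
with $c_0>0$ uniform for $t$ in compact subsets of $(0,\ell)$.

Fix $\ve>0$ with $T+2\ve<\ell$. Multiply $u$ by a smooth function of $t$ which equals $1$ for $t\le\ell-\ve$ and $0$ for $t\ge\ell-\ve/2$. For large $N$, both $u$ and $Hu$ are then in $L^2(\R^{n+1})$, so $u\in\Dom(H^s)$. From now on let $0<t\le\ell-\ve$.

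\emph{Step 2: a formula for $H^su$.} Let $\Phi=Ae^{\phi|\xi|^2}$, regarded as a function of $z$. Then
\[
e^{t|\xi|^2}\hat u(\xi,t)=t^{s-1}\big(e^{-i\pi s}\Phi(t+i0)-e^{i\pi s}\Phi(t-i0)\big).
\]
Insert this in \eqref{abel2}, substitute $t'=t\sigma$, and differentiate in $t$. With $f=H^su$ we get
\[
e^{t|\xi|^2}\hat f(\xi,t)=\frac1{\Gamma(1-s)\,t}\int_0^t\Big(\frac t{t'}-1\Big)^{-s}\big(e^{-i\pi s}\Phi'(t'+i0)-e^{i\pi s}\Phi'(t'-i0)\big)\,dt' .
\]
The integral equals $\int(1-t/z)^{-s}\,d\Phi$, taken along the arc of the unit circle from $\zeta_-$ through $1$ to $\zeta_+$. The integrand is holomorphic for $|\zeta|<1$, so the arc can be replaced by the chord. Since $\Re(t-\phi)>0$ on the chord, we can invert the Fourier transform:
\[
f(x,t)=\frac1{\Gamma(1-s)\,t}\int_{[\zeta_-,\zeta_+]}\Big(1-\frac tz\Big)^{-s}\partial_\zeta W(\zeta;x,t)\,d\zeta .
\]

\emph{Step 3: the size of $H^su$.} On the chord,
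\[
1-\frac tz=\frac{(\zeta-\zeta_+)(\zeta-\zeta_-)}{(1-\zeta)^2}=\frac h{(1-\zeta)^2}.
\]
By \eqref{rate},
\[
|\partial_\zeta W|\le Ct^{(N-n-5)/2}\langle x\rangle^2e^{-|x|^2/2\ell}e^{-h|x|^2/8\ell}.
\]
Since $h\ge\sin\vartheta\,(\sin\vartheta-|y|)$ and $\sin\vartheta\ge c_\ve\sqrt t$, we have
\[
\int_{|y|\le\sin\vartheta}h^{-s}e^{-h|x|^2/8\ell}\,dy\le Ct^{-1/2}\langle x\rangle^{2s-2}.
\]
For $N\ge n+8$ it follows that
\[
|f(x,t)|\le C\langle x\rangle^{2s}e^{-|x|^2/2\ell}\qquad\text{for }t\le\ell-\ve .
\]
Together with \eqref{lower}, this gives $|f|\le K\langle x\rangle^{2s}|u|$ for $\ve\le t\le\ell-\ve$. Since $a<1/(2\ell)$, the translate $u(x,t+\ell-\ve)$ has all the required properties.
\end{proof}

\end{document}
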